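\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand*{\myblock}[1]{\subparagraph{#1.}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gap}{gap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{LZ-End supports $O(\log (n/z))$-time random access in linear space, and this is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
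An LZ-End factorization cuts a string into single characters and copies of earlier substrings that end at factor boundaries.
For a string of length $n$ with $z$ factors, the fastest known random access in $O(z)$ space takes $O(\log^2(n/z))$ time [Boneh and Gawrychowski, 2026].
Logarithmic time was known for the more restrictive grammars and LZ-Begin-End (LZBE) factorizations [Shibata et al., 2025], and even there its optimality was open.
We give a data structure of $O(z)$ words that accesses an arbitrary LZ-End factorization in $O(\log(n/z))$ time and is built deterministically in $O(z\log(n/z))$ time.
More generally, $O(\tau z)$ words give $O(1+\log_\tau(n/z))$ time for every $\tau\ge2$.
We then prove a matching cell-probe lower bound for deterministic data structures, for every $\tau$ and every $z$ above a constant multiple of $\log n$.
For $n^{\varepsilon}\le z\le n^{1-\varepsilon}$, the lower bound holds already for binary strings with a grammar of size $z$.
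Thus $\Theta(\log n)$ is the optimal linear-space access time for grammars, LZBE, and LZ-End alike in this range, which closes the $\log\log n$ gap left by Verbin and Yu [2013].
\end{abstract}

\section{Introduction}

Collections such as the genomes of one species or the versions of a document shrink enormously under compression~\cite{Navarro21}, and one would like to keep them compressed while they are in use.
The first operation that this requires is \emph{random access}, which returns the character at a given position.
Ideally, the data structure is only a constant factor larger than the compressed string.

How close one can come to this ideal depends on the compression scheme.
A grammar of size $g$ for a string of length $n$ can be accessed in $O(\log n)$ time with $O(g)$ words~\cite{BLRSSW15,GJL21}.
For general Lempel--Ziv (LZ) factorizations~\cite{ZL77}, linear space and polylogarithmic time have not been achieved together.
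Between the two lie factorizations whose sources are tied to factor boundaries.
In \emph{LZ-End}~\cite{KN13} every source ends at a boundary, and in the \emph{LZ-Begin-End} (\emph{LZBE}) scheme of Shibata, Nakashima, Yamaguchi, and Inenaga~\cite{SNYI25} it also begins at one.
Shibata et al.\ obtained $O(\log n)$-time access in linear space for LZBE.
Their method needs both alignments, since it treats the factorization as a succinct grammar.

This leaves two questions.
Is one alignment enough for logarithmic time?
And is logarithmic time necessary in linear space, for any of these schemes?
Duyster and Kociumaka~\cite{DK26} single out the second as the most important open problem on random access to grammars.
We answer both in the affirmative.

\myblock{Contributions}
Let $z$ bound the number of factors, and let words have $\Theta(\log n)$ bits.
\begin{enumerate}
\item For every LZ-End factorization and every $\tau\ge2$, we support random access in $O(1+\log_\tau(n/z))$ time with $O(\tau z)$ words (Theorem~\ref{thm:access}).
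Taking $\tau=2$ removes the begin-alignment hypothesis from the access bound of~\cite{SNYI25}, replaces its $\log n$ by $\log(n/z)$, and improves the best known bound for LZ-End by a factor of $\log(n/z)$.
\item We construct this data structure deterministically in $O(\tau z\log(2n/z))$ time (Theorem~\ref{thm:build}).
\item We prove that no deterministic data structure of $O(\tau z)$ words is asymptotically faster, for any $\tau\ge2$ and any $z\ge C\log n$, where $C$ is a constant (Theorem~\ref{thm:lower}).
For $z\ge n^{\varepsilon}$ this extends to LZBE and to grammars.
In particular, the $O(\log n)$ bounds of~\cite{BLRSSW15,SNYI25} are optimal.
\end{enumerate}

\myblock{Related Works}
Kempa and Saha~\cite{KS22} showed that LZ-End admits $O(\log^4n\log\log n)$-time access in $O(z)$ space.
The closest earlier work is that of Boneh and Gawrychowski~\cite{BG26}, who achieved $O(\log^2(n/z))$ query time with a deterministic $O(z\log^2(n/z))$-time construction, and who also support substring extraction.
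From~\cite{KS22} we take two ideas: following a source never increases the distance to the end of the current factor, and an interval can be moved along sources until it crosses a boundary, as in block trees~\cite{BlockTrees}.
From~\cite{BG26} we take the observation that, at a fixed distance scale, the steps that make no progress form a tree.
That work spends logarithmic time on each scale.
Our new step is to pass from the tree of one scale to the tree of the next in constant time.

Verbin and Yu~\cite{VY13}, building on P\u{a}tra\c{s}cu~\cite{Patrascu11}, proved that access to grammars needs $\Omega(\log n/\log\log n)$ time in $g\log^{O(1)}n$ space.
This is tight once a factor $\log^{\varepsilon}n$ of extra space is allowed~\cite{BCPT15,GJL21}.
Duyster and Kociumaka~\cite{DK26} gave a full time--space trade-off for grammars, which Theorem~\ref{thm:access} extends to LZ-End.
They proved it optimal, also for randomized queries, when the space is at least $g\log^{\varepsilon}n$ and $g\ge\log^{2+\varepsilon}n$.
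Neither lower bound exceeds the order $\log n/\log\log n$ in linear space.
Ours uses the cell-sampling method~\cite{PTW10,Larsen12} on a new family of strings.

\section{Preliminaries}

Logarithms are binary unless a base is shown, and $[a,b]$ denotes an interval of integers.
A string $T$ of length $n$ is written $T[1]\cdots T[n]$, and $T[p,q]=T[p]\cdots T[q]$.
\emph{Offsets} within a string are counted from $0$.

For a factorization $T=F_1F_2\cdots$ into non-empty factors, let $e_i=|F_1\cdots F_i|$ and $P_i=T[1,e_i]$, with $e_0=0$.
It is an \emph{LZ-End factorization} if every $F_i$ is either a \emph{char factor}, of length one, or a \emph{copy factor}, which is a suffix of $P_{\src(i)}$ for a given index $\src(i)<i$.
That suffix is the \emph{source} of $F_i$.
We put $\src(i)=0$ for char factors, and we do not require the factorization to be greedy.
The original definition~\cite{KN13} appends a character to each copy; splitting it off at most doubles the number of factors.
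If there are at most $z$ factors, then $\log n\le z$, because $e_i\le2e_{i-1}$ for $i\ge2$.

An \emph{LZBE factorization} is an LZ-End factorization in which every source also begins at a factor boundary.
A \emph{grammar} is an acyclic context-free grammar deriving one string, and its size is the total length of its right-hand sides.
Pruning the derivation tree at every non-first occurrence of a nonterminal, and taking the leaves as factors, turns a grammar of size $g$ into an LZBE factorization with at most $g$ factors~\cite{Rytter03,SNYI25}.

LZ-End can be much smaller than both.
The $2^{m^2}$ strings $\mathtt a^{2^m}\mathtt b\mathtt a^{x_1}\cdots\mathtt b\mathtt a^{x_m}$ with $1\le x_i\le2^m$ all have LZ-End factorizations with $O(m)$ factors.
An LZBE factorization of a binary string with $y$ factors is described by $O(y\log y)$ bits, so some of these strings need $\Omega(m^2/\log m)$ LZBE factors.
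Hence our upper bound cannot be obtained by conversion to LZBE or to a grammar.

Our algorithms run on a word RAM with $\Theta(\log n)$-bit words, and a character fits in a word.
Our lower bound holds in the \emph{cell-probe model}.
There, a data structure consists of $S\le2^w$ cells of $w$ bits, and a deterministic algorithm answers each query by adaptively reading at most $t$ cells.

\section{Data Structure for Optimal Random Access}\label{sec:ds}

This section proves our upper bound.

\begin{theorem}\label{thm:access}
Let $T$ be a string of length $n$ that has an LZ-End factorization with at most $z\le n$ factors, and let $\tau\ge2$.
There is a data structure of $O(\tau z)$ words that returns any $T[p]$ in $O(1+\log_\tau(n/z))$ time.
If $T$ is over the alphabet $[0,\sigma-1]$ with $2\le\sigma\le n$, there is one of the same size with query time $O\bigl(1+\log_\tau\bigl\lceil\frac{n\log\sigma}{z\log n}\bigr\rceil\bigr)$.
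\end{theorem}

Set $\beta=2$ for the first claim and $\beta=\lceil2\log n/\log\sigma\rceil$ for the second, so that $\beta\ge2$ and $\beta$ characters fit in $O(1)$ words.
If $n/z\le\max\{\tau,\beta\}$, we store $T$ explicitly.
Otherwise define
\[
\theta=\lceil\sqrt\tau\,\rceil,\qquad B_k=\beta\theta^k,\qquad K=\min\{k: B_k\ge n/z\},\qquad \rk(x)=\min\{k\ge0:x<B_k\}.
\]
Note that $1\le K=O(z)$. It suffices to achieve $O(\theta^2z)$ words and $O(K)$ time.

The plan is as follows.
To read the prefix $P_i$ backwards, one can either read $F_i$ and continue with $P_{i-1}$, or switch to $P_{\src(i)}$.
When fewer than $B_k$ characters are wanted, we do the former for factors shorter than $B_k$ and the latter for all others.
This defines one tree on the factors for each $k$.
We cannot store all these trees, but each factor changes its parent only once as $k$ decreases.
A change of parent moves one interval of the preorder sequence, as in Euler-tour trees~\cite{HK99}.
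We therefore represent the current node by its preorder number, and carry that number from tree to tree by fractional cascading~\cite{CG86}, in the style of the move structure of Nishimoto and Tabei~\cite{NT21}.
The costs of successive searches then telescope, as they do in~\cite{BLRSSW15,SNYI25}.

\subsection{Building Blocks of the Data Structure}

\subsubsection{Switching Trees}

\begin{definition}
A \emph{switching system} has nodes $0,1,\dots,m$.
Each node $v\ge1$ has an integer weight $1\le\wt(v)\le n$ and two pointers $\nxt(v),\alt(v)\in[0,v-1]$.
For $0\le k\le K$, the system defines a tree $\calT_k$ with root $0$ as follows.
If $\wt(v)<B_k$, the parent of $v$ is $\nxt(v)$ and $\len_k(v)=\wt(v)$.
Otherwise the parent is $\alt(v)$ and $\len_k(v)=0$.
\end{definition}

We assume $m=n^{O(1)}$ and put $\len_k(0)=0$.
The \emph{rank} of $v$ is $\rk(\wt(v))$, so $\calT_k$ and $\calT_{k-1}$ differ only at nodes of rank $k$.
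Every node counts as its own ancestor.
The \emph{length} of an upward path is the sum of $\len_k$ over its nodes, both ends included, and $h_k(v)$ is the length of the path from $v$ to the root.
The \emph{span} of $v$ in $\calT_k$ is the interval $[h_k(v)-\len_k(v)+1,\,h_k(v)]$.
The spans of the ancestors of $v$ partition $[1,h_k(v)]$.

\begin{lemma}\label{lem:marks}
There are sets $M_1,\dots,M_K$ of \emph{marked} nodes with $\sum_k|M_k|\le3m$ such that every upward path in $\calT_k$ that avoids $M_k$ has length less than $B_{k-1}$.
In particular, $M_k$ contains all nodes of rank $k$.
\end{lemma}
\begin{proof}
Process $\calT_k$ bottom-up.
Mark $v$ if some upward path of length at least $B_{k-1}$ ends at $v$ and contains no node marked so far, and charge $v$ to one such path.
This gives the path property.
The charged paths are disjoint, because $v$ is the nearest marked ancestor of every node on its path.
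On each of them, the values $\min\{1,\len_k(u)/B_{k-1}\}$ sum to at least $1$. Hence
\[
|M_k|\le\sum_u\min\{1,\len_k(u)/B_{k-1}\}.
\]
A node of rank $\rho$ contributes $0$ for $k<\rho$, at most $1$ for $k=\rho$, and at most $\theta^{-(k-1-\rho)}$ for $k>\rho$.
Its total contribution is at most $3$.
\end{proof}

Let $\pre_k(v)$ be the preorder number of $v$ in $\calT_k$, with children ordered by index.

\begin{lemma}\label{lem:blocks}
The preorder sequences of $\calT_0,\dots,\calT_K$ can be cut into $O(m+K)$ contiguous \emph{blocks} in total, such that for every block of $\calT_k$ with $k\ge1$:
\begin{enumerate}
\item its nodes have the same nearest ancestor in $M_k$, or all have none;
\item $\pre_{k-1}(v)-\pre_k(v)$ and $h_{k-1}(v)-h_k(v)$ are constant on it;
\item its nodes lie in at most two blocks of $\calT_{k-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We make no cut for $\calT_0$, and we cut the other sequences in increasing order of $k$.

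First cut before and after the subtree of every node of $M_k$.
These $2|M_k|$ cuts give property~1.
Let $a$ be the nearest marked ancestor of $v$, or the root if there is none.
The path from $v$ to $a$ has no node of rank $k$ before $a$, so $h_{k-1}(v)-h_k(v)=h_{k-1}(a)-h_k(a)$.
This difference is therefore constant on blocks.

Next, transform $\calT_k$ into $\calT_{k-1}$ by changing the parents of the nodes of rank $k$ one at a time.
Every intermediate graph is a tree, because parents have smaller indices than their children.
One change moves a contiguous part of the preorder sequence and keeps the order of the rest, so it separates at most three consecutive pairs.
Thus at most $3|M_k|$ consecutive pairs $(u,v)$ of $\calT_k$ fail to satisfy $\pre_{k-1}(v)=\pre_{k-1}(u)+1$.
Cutting at these pairs completes property~2.

Finally, select the second, fourth, sixth, \dots\ cut of $\calT_{k-1}$.
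If the two nodes around a selected cut are also consecutive in $\calT_k$, cut between them there.
A block of $\calT_k$ is now contiguous in $\calT_{k-1}$ and has no selected cut in its interior.
So it has at most one cut in its interior, which is property~3.

The number $c_k$ of cuts satisfies $c_0=0$ and $c_k\le5|M_k|+c_{k-1}/2$.
By Lemma~\ref{lem:marks}, $\sum_kc_k\le30m$.
\end{proof}

We can now search for weighted ancestors in all the trees at once.
The starting points are declared in advance, as a list of pairs $(v,k)$ that we call \emph{entries}.

\begin{lemma}\label{lem:search}
A switching system with $q$ entries can be stored in $O(\theta m+q+K)$ words to support the following operation $\mathrm{search}(v,k,d)$.
Given a pointer to an entry $(v,k)$ and an integer $0\le d<\min\{B_k,h_k(v)\}$, it returns in $O(1+k)$ time an ancestor $u$ of $v$ in $\calT_k$ and the number
\[
r=d-(h_k(v)-h_k(u))\ge0.
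\]
Moreover, if $r\ge\beta$, then $r<\len_k(u)$ and the time is $O(1+k-\rk(\wt(u)))$.
\end{lemma}
\begin{proof}
For every $\ell\ge1$ and $a\in M_\ell$, we store $h_\ell(a)$ and a table indexed by $0\le i\le\theta$.
Put $y_i=h_\ell(a)-iB_{\ell-1}$.
If $y_i\ge1$, row $i$ holds the ancestor $a_i$ of $a$ in $\calT_\ell$ whose span contains $y_i$, that span, and the preorder number and block of the parent of $a_i$.
Each block stores its endpoints and the data of Lemma~\ref{lem:blocks}: a pointer to the table of the marked ancestor, the two differences, and pointers to the at most two blocks below.
Each entry $(v,k)$ stores $\pre_k(v)$, $h_k(v)$, and the block of $v$.
We also store $h_0$ and the inverse of $\pre_0$.
The space bound follows from Lemmas~\ref{lem:marks} and~\ref{lem:blocks}.

Let $u^*$ be the ancestor of $v$ in $\calT_k$ whose span contains $h_k(v)-d$.
The search visits levels $\ell=k,k-1,\dots$.
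At level $\ell$ it holds an integer $y$, and the preorder number and block in $\calT_\ell$ of a node $v'$ that we call the \emph{anchor}.
The invariant is:
\begin{itemize}
\item $v'$ lies on the path from $v$ to $u^*$ in $\calT_k$, and the part from $v'$ to $u^*$ is also a path of $\calT_\ell$, with the same node lengths;
\item $h_\ell(v')-y=d-(h_k(v)-h_k(v'))<B_\ell$.
\end{itemize}
It implies that $y$ lies in the span of $u^*$ in $\calT_\ell$.
Initially $v'=v$ and $y=h_k(v)-d$.

Suppose $\ell\ge1$, and let $a$ be the nearest ancestor of $v'$ in $M_\ell$, read from the block.
There are two cases.
\begin{itemize}
\item If $a$ does not exist or $h_\ell(a)<y$, then the path from $v'$ to $u^*$ avoids $M_\ell$.
We keep the anchor.
\item Otherwise, let $i=\lfloor(h_\ell(a)-y)/B_{\ell-1}\rfloor$.
Then $i<\theta$ and $y_{i+1}<y\le y_i$.
If $y$ is in the span of $a_i$, or $a_{i+1}$ exists and $y$ is in its span, that node is $u^*$, and we return $(u^*,h_\ell(u^*)-y)$.
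If not, we make the parent of $a_i$ the anchor.
The spans on the path from this parent to $u^*$ lie strictly between $y_{i+1}$ and $y_i$.
\end{itemize}
Unless we have returned, the path from the anchor to $u^*$ now has length less than $B_{\ell-1}$.
Hence $h_\ell(v')-y<B_{\ell-1}$.
Also, the path contains no node of rank $\ell$, so it is unchanged in $\calT_{\ell-1}$.
We add the two differences stored in the anchor's block to its preorder number and to $y$, and find its new block by one comparison.
This establishes the invariant for level $\ell-1$ in constant time.

If level $0$ is reached, we recover $v'$ from its preorder number and return $(v',h_0(v')-y)$.
In that case $r<B_0=\beta$.
If the search returns at a level $\ell\ge1$, then $r<\len_\ell(u^*)=\len_k(u^*)$.
In particular $u^*$ has rank at most $\ell$, and the time $O(1+k-\ell)$ is as claimed.
\end{proof}

\subsubsection{The Factor System}

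Our first switching system has one node $i$ per factor, with
\[
\wt(i)=|F_i|,\qquad\nxt(i)=i-1,\qquad\alt(i)=\src(i).
\]

\begin{lemma}\label{lem:factor}
Let $0\le d<\min\{B_k,e_i\}$.
Then $d<h_k(i)$ in the factor system.
Every ancestor $u$ of $i$ in $\calT_k$ with $r=d-(h_k(i)-h_k(u))\ge0$ satisfies $r<e_u$ and $T[e_u-r]=T[e_i-d]$.
\end{lemma}
\begin{proof}
We use induction on $i$. The second claim is trivial for $u=i$.
If $d<\len_k(i)$, then $d<h_k(i)$ and no other ancestor has $r\ge0$.
Otherwise let $i'$ be the parent of $i$ and $d'=d-\len_k(i)\ge0$.
If $|F_i|<B_k$, then $i'=i-1$ and $e_{i'}-d'=e_i-d$.
If $|F_i|\ge B_k\ge2$, then $F_i$ is a suffix of $P_{i'}$ and $d'=d<|F_i|$.
In both cases $d'<\min\{B_k,e_{i'}\}$ and $T[e_{i'}-d']=T[e_i-d]$, so the induction hypothesis applies.
\end{proof}

\subsubsection{The Chunk System}

A search in the factor system leads from a short suffix of some $P_i$ to a position inside a factor.
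The second system leads back, from a position inside a factor to a suffix of smaller rank.

Let $\lev(i)=\min\{K,\rk(|F_i|)-1\}$.
If $k=\lev(i)\ge0$, we cut $F_i$ from the left into intervals of length $B_k$, the last one possibly shorter.
We call them \emph{$k$-chunks}.
The first one has length exactly $B_k$.
Independently, we cut the whole of $T$ into $K$-chunks in the same way.
A factor of level below $K$ has at most $\theta$ chunks, and $n/B_K\le z$, so there are $O(\theta z)$ chunks.

\begin{lemma}\label{lem:cross}
For every $k$-chunk $c$ with $|c|\ge2$, there are an index $j$ and an integer $1\le\lambda<|c|$ such that $c$ spells the length-$\lambda$ suffix of $P_{j-1}$ followed by a prefix of $F_j$.
Moreover $\lev(j)\le k$, and if $c$ is a chunk of $F_i$, then $j<i$.
\end{lemma}
\begin{proof}
Let $c=[p,q]$.
While the interval lies within one factor, which must be a copy factor, translate it into the source of that factor.
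Each step moves it to the left and preserves its string, so we reach an interval $[p',q']$ that meets at least two factors.
Let $F_j$ contain $q'$, and put $\lambda=e_{j-1}-p'+1$.
If $c$ is a chunk of $F_i$, the first step moves it into $P_{i-1}$, so $j<i$.

It remains to bound $\lev(j)$ when $k<K$. In that case $c$ is a chunk of a factor $F_i$ of level $k$.
Let $\gap(x)$ be the distance from a position $x$ to the last position of its factor.
Since sources end at factor boundaries, no step increases the gap of the right endpoint. Therefore
\[
|F_j|=\gap(q')+|c|-\lambda<\gap(q)+|c|\le|F_i|.\qedhere
\]
\end{proof}

The \emph{chunk system} has the following non-root nodes, in this order: one node for each factor shorter than $B_K$, the chunks of length greater than $\beta$ of $F_1,F_2,\dots$, and the chunks of length greater than $\beta$ of $T$.
Each node $v$ has an index $f(v)$, and its \emph{label} is the suffix of $P_{f(v)}$ of length $\wt(v)$.
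All $\alt$ pointers are $0$.
\begin{itemize}
\item The node of $F_j$ has $f=j$, $\wt=|F_j|$, and $\nxt=0$.
\item A $k$-chunk, with $j$ and $\lambda$ from Lemma~\ref{lem:cross}, has $f=j-1$ and $\wt=\lambda$.
Its $\nxt$ pointer is the first chunk of $F_j$ if $\lev(j)=k$, and the node of $F_j$ if $\lev(j)<k$.
\end{itemize}
These nodes exist: in the first case the first chunk has length $B_k\ge|c|>\beta$, and in the second case $|F_j|<B_k$.
By Lemma~\ref{lem:cross}, $\nxt(v)<v$.
Let $\str(v)$ be the concatenation of the labels on the $\nxt$-path from $v$ to the root.

\begin{lemma}\label{lem:chunk}
Let $c$ be a $k$-chunk in the chunk system.
The path from $c$ to the root in $\calT_k$ is its $\nxt$-path, $h_k(c)=|\str(c)|$, and $c$ spells a prefix of $\str(c)$.
\end{lemma}
\begin{proof}
All weights on the $\nxt$-path are less than $B_k$, which gives the first two claims.
After its label, $c$ spells a prefix of $F_j$ shorter than $B_k$.
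This is a prefix of $\str(\nxt(c))$: directly if $\nxt(c)$ is the node of $F_j$, and by induction on the node order if it is the first chunk of $F_j$.
\end{proof}

\subsection{Our Data Structure}

We apply Lemma~\ref{lem:search} to both systems.
The chunk system has an entry $(c,k)$ for each of its $k$-chunks $c$.
The factor system has an entry $(f(v),\rk(\wt(v)))$ for each non-root node $v$ of the chunk system, and $v$ points to that entry.
For each factor we store its length, its level, and the array of its chunks, and we store the array of chunks of $T$.
Finally, we store the chunks of length at most $\beta$ explicitly, as well as the first $\beta$ characters of every $\str(v)$ and the last $\beta$ characters of every $P_i$ (all characters, if there are fewer).
Both systems have $O(\theta z)$ nodes and entries, so the total size is $O(\theta^2z)$ words.

\begin{algorithm}[t]
\caption{Random access to $T[p]$.}\label{alg:access}
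\begin{algorithmic}[1]
\State $(c,d)\gets$ the chunk of $T$ containing $p$, and the offset of $p$ in it
\Loop
\State \textbf{if} $|c|\le\beta$ \textbf{then return} the character of $c$ at offset $d$
\State $(v,r)\gets\mathrm{search}(c,k,d)$ in the chunk system, where $c$ is a $k$-chunk
\State \textbf{if} $r<\beta$ \textbf{then return} the character of $\str(v)$ at offset $r$
\State $(i,r')\gets\mathrm{search}(f(v),\rk(\wt(v)),\wt(v)-1-r)$ in the factor system
\State \textbf{if} $r'<\beta$ \textbf{then return} $T[e_i-r']$
\State $(c,d)\gets$ the chunk of $F_i$ containing $e_i-r'$, and the offset of $e_i-r'$ in it
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:access}]
We show that at the start of every iteration of Algorithm~\ref{alg:access}, $T[p]$ is the character of $c$ at offset $d$.
By Lemma~\ref{lem:chunk}, the first search is legal, and $T[p]$ is at offset $r$ of $\str(v)$.
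If $r\ge\beta$, then $r<\wt(v)$ and $\rho=\rk(\wt(v))\le k$.
So $T[p]$ lies in the label of $v$, that is, $T[p]=T[e_{f(v)}-d']$ with $d'=\wt(v)-1-r<\min\{B_\rho,e_{f(v)}\}$.
By Lemma~\ref{lem:factor}, the second search is legal and $T[p]=T[e_i-r']$.
If $r'\ge\beta$, then $r'<|F_i|$ and $1\le\rk(|F_i|)\le\rho$.
The position $e_i-r'$ thus lies in a $k'$-chunk of $F_i$ with $k'=\rk(|F_i|)-1<k$, and this chunk is found by a division.

By Lemma~\ref{lem:search}, an iteration that does not return takes time
\[
O(1+k-\rho)+O(1+\rho-(k'+1))=O(k-k').
\]
These costs sum to $O(K)$, and the last iteration takes $O(K)$ time as well.
\end{proof}

\section{Deterministic Construction}

We now show that the data structure can be built without decompressing $T$.

\begin{theorem}\label{thm:build}
Given the factorization, the first data structure of Theorem~\ref{thm:access} can be constructed deterministically in $O(\tau z\log(2n/z))$ time, and the second in $O(\tau z\log n)$ time.
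\end{theorem}

When $T$ is stored explicitly, $O(n)$ time suffices and is within these bounds.
Otherwise $K\le\log B_K=O(\log(n/z))$.
The only difficulty is that the process in Lemma~\ref{lem:cross} may take many steps.
We replace it by a range maximum query.
Define an array $\mu[1,n]$ by $\mu[e_i]=i$, and by $\mu[x]=\mu[x-e_i+e_{\src(i)}]$ for $e_{i-1}<x<e_i$.

\begin{lemma}\label{lem:max}
Let $c=[p,q]$, $j$, and $\lambda$ be as in the proof of Lemma~\ref{lem:cross}.
The maximum of $\mu[p,q-1]$ is $j-1$, and it is attained only at position $p+\lambda-1$.
\end{lemma}
\begin{proof}
We claim that, for every $i$, we have $\mu[x]<i-1$ whenever $x<e_i$ and $x\ne e_{i-1}$.
This is vacuous for $i=1$.
For $x<e_{i-1}$, it follows from the claim for $i-1$ and from $\mu[e_{i-2}]=i-2$.
For $e_{i-1}<x<e_i$, the value is copied from a position smaller than $e_{\src(i)}\le e_{i-1}$, so the previous case applies.

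Translating an interval $[p,q]$ that lies within a factor into its source preserves the sequence $\mu[p,q-1]$.
The final interval satisfies $p'\le e_{j-1}<q'\le e_j$, and the claim for $i=j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}]
The sequence of pairs $(T[x],\mu[x])$ is produced by at most $2z$ operations, each appending one pair or a copy of an existing interval.
Following the conversion of LZ factorizations to balanced grammars~\cite{Rytter03,CLL05}, we keep this sequence in buckets of $B_K$ consecutive positions.
Each bucket is a persistent AVL tree, whose nodes store their sizes and the value and position of their largest $\mu$.
After splitting the operations at bucket boundaries, $O(z)$ operations remain, and each copies from at most two buckets.
Each takes $O(\log B_K)$ time by splitting and concatenating trees.
By Lemma~\ref{lem:max}, we then obtain $j$ and $\lambda$ for a chunk in $O(\log B_K)$ time.
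Each stored string of at most $\beta$ characters takes $O(\beta+\log B_K)$ time; for $\str(v)$, we read the beginning of the label and continue with the string already stored for $\nxt(v)$.

It remains to build Lemma~\ref{lem:search} for a system with $m=O(\theta z)$ nodes.
We treat the trees in increasing order of $k$.
The preorder numbers, depths, marks, and blocks of one tree take $O(m)$ time, and each entry takes constant time.
To fill the tables, we traverse $\calT_k$ while keeping the ancestors of positive length on a stack.
Each $a_i$ is among the top $B_k+1$ elements, so a binary search finds it in $O(\log B_K)$ time.
There are $O(\theta m)$ table rows over all levels.
The total time is $O(\theta^2z\log B_K+\theta z\beta)$.
\end{proof}

\section{A Matching Lower Bound}

This section shows that Theorem~\ref{thm:access} cannot be improved.

\begin{theorem}\label{thm:lower}
For every $0<\varepsilon<1$ there is a constant $C$ with the following property.
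Let $C\log n\le z\le n/C$ and $Sw\ge z\log n$.
Consider one of the following classes of strings of length $n$:
\begin{enumerate}
\item strings over an alphabet of size $z$ that have an LZ-End factorization with at most $z$ factors;
\item if $z\ge n^{\varepsilon}$, strings over an alphabet of size $z$ that have a grammar of size at most $z$;
\item if $z\le n^{1-\varepsilon}$, the binary strings in either of these classes.
\end{enumerate}
A deterministic data structure that supports random access on this class with $S$ cells of $w$ bits and $t$ probes satisfies
\[
t=\Omega\left(\min\left\{\frac{z\log n}{w},\ \frac{\log(n/z)}{\log\frac{2Sw}{z\log n}}\right\}\right),
\]
where the implied constant depends only on $\varepsilon$.
\end{theorem}

The first term is the cost of reading the whole factorization.
For $w=\Theta(\log n)$ it is $\Omega(\log n)$, so together with Theorem~\ref{thm:access} we obtain the following.

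\begin{corollary}\label{cor:tight}
Let $w=\Theta(\log n)$ and $\tau\ge2$.
The optimal deterministic access time with $O(\tau z)$ words is $\Theta(1+\log_\tau(n/z))$ for LZ-End whenever $C\log n\le z\le n$, and for LZBE and grammars of size $z$ whenever $n^\varepsilon\le z\le n$.
For $n^{\varepsilon}\le z\le n^{1-\varepsilon}$, the optimal time in linear space is $\Theta(\log n)$ for all three schemes, even on binary strings.
\end{corollary}

The hard strings come from layered grammars in which each rule hides $\Theta(\log n)$ bits, in a pointer and in the length of a run.
We show that any $2^{-c\log(n/z)}$ fraction of certain positions, for a small constant $c$, reveals a constant fraction of all the hidden bits.
If queries were fast, a small sample of the memory would answer that many of them, although it holds too few bits.

\subsection{The Hard Strings}

Let $C_0$ be a sufficiently large absolute constant, and let $C$ be sufficiently large in terms of $C_0$ and $\varepsilon$. Put
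\[
D=\Bigl\lfloor\frac\varepsilon4\log\frac nz\Bigr\rfloor\ge200,\qquad\eta=2^{-D/100},\qquad R=2^{8+\lceil D/25\rceil}\ge(4/\eta)^4.
\]
Let $\Lambda$ be the least power of two with $\Lambda\ge2DR$, and let $W\ge1$ be the largest perfect square with $W\le z/(C_0D)$.
Thus $WD=\Theta(z)$.

We use two classical objects.
The first is the Margulis--Gabber--Galil expander~\cite{GG81}, in the form of~\cite[Construction~8.1 and Theorem~8.2]{HLW06}.
For every perfect square $W$, it provides permutations $\gamma_1,\dots,\gamma_8$ of $[1,W]$ whose permutation matrices sum to a matrix of norm at most $5\sqrt2$ on the vectors orthogonal to the constants.

The second is the Rudin--Shapiro sequence~\cite{Rudin59}.
Define strings over $\{+1,-1\}$ by $U_0=V_0=(+1)$, $U_{h+1}=U_hV_h$, and $V_{h+1}=U_h\overline{V_h}$, where the bar negates every character.
Let $Z=U_{\log\Lambda}$, and write $Z_j$ for its character at offset $j$.
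The strings $U_h,V_h,\overline{U_h},\overline{V_h}$ form a grammar for $Z$ of size $O(\log\Lambda)=O(D)$.

\begin{lemma}\label{lem:list}
Let $I\subseteq[\Lambda/2,\Lambda-1]$ with $|I|\ge\eta\Lambda/2$, and let $b_j\in\{+1,-1\}$ for $j\in I$.
At most $4/\eta$ values $s\in[0,\Lambda/2-1]$ satisfy $Z_{j-s}=b_j$ for all $j\in I$.
\end{lemma}
\begin{proof}
View the strings as coefficient sequences of polynomials.
For $|\zeta|=1$, the parallelogram law gives $|U_h(\zeta)|^2+|V_h(\zeta)|^2=2^{h+1}$, so $|Z(\zeta)|^2\le2\Lambda$.
Let $A$ be the set of values in question.
For each $j\in I$, the coefficient of $\zeta^j$ in $Z(\zeta)\sum_{s\in A}\zeta^s$ is $b_j|A|$.
Parseval's identity gives $|I||A|^2\le2\Lambda|A|$.
\end{proof}

An \emph{instance} consists of $D$ \emph{layers}.
Layer $i\in[1,D]$ is a permutation $\pi_i$ of $[1,W]$ together with a function $x_i:[1,W]\to[0,R-1]$.
There are two variants.
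\begin{itemize}
\item In the \emph{tagged} variant, the $\pi_i$ are arbitrary.
The string $X_{D,u}$ is $Z$ with every character $b$ replaced by the pair $(u,b)$, so the alphabet has size $2W\le z$.
We put $\Phi=W\sqrt R/\mathrm e$.
\item In the \emph{binary} variant, every $\pi_i$ is the identity and $X_{D,u}=Z$.
We put $\Phi=\sqrt R$, and use this variant only when $z\le n^{1-\varepsilon}$.
\end{itemize}
In both variants $2\le\Phi\le n$ and $\log\Phi=\Theta(\log n)$.
Indeed, $\log n=\log z+\log(n/z)=O(\log W+D)$ always holds, and $\log n=O(D)$ when $z\le n^{1-\varepsilon}$.

Let $\#$ be any fixed character of the alphabet.
For $i=D,\dots,1$ and $u\in[1,W]$, define
\[
X_{i-1,u}=\#^{x_i(u)}\;X_{i,\pi_i(u)}\;\#^{R-x_i(u)}\;X_{i,\gamma_1(u)}\cdots X_{i,\gamma_8(u)}.
\]
The length of $X_{i,u}$ depends only on $i$, and $|X_{0,u}|\le9^D(\Lambda+R)$.
As $\Lambda<4DR$, the string $\#^RX_{0,1}\cdots X_{0,W}$ has length at most $6WD\cdot9^DR\le z2^{4D}\le n$.
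We pad it with $\#$ to length $n$ and call the result $T$.

\begin{lemma}\label{lem:size}
The string $T$ has an LZ-End factorization with at most $z$ factors.
If $z\ge n^\varepsilon$, it has a grammar of size at most $z$.
\end{lemma}
\begin{proof}
Generate the prefix $\#^R$ and the padding by doubling, and count each non-empty run inside the rules for $X_{i-1,u}$ as one symbol.
This gives a grammar of size $O(WD+\log n)$, which is at most $z/2$ by the choice of $C_0$ and $C$.
Prune its derivation tree at the non-first occurrences of nonterminals, and take the leaves as factors.
A pruned nonterminal is copied from its first occurrence, and a run is copied from the end of the prefix $\#^R$.
Both sources end at factor boundaries.

For an ordinary grammar, add nonterminals for $\#^1,\dots,\#^R$, of total size at most $2R$.
If $z\ge n^\varepsilon$, then $2R\le2^{10}z^{1/100}\le z/2$.
\end{proof}

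A \emph{route} is a tuple $(u_0,c_1,\dots,c_D)\in[1,W]\times[0,8]^D$.
In a given instance, it visits the nodes $u_i=\pi_i(u_{i-1})$ if $c_i=0$ and $u_i=\gamma_{c_i}(u_{i-1})$ otherwise.
It thereby selects one occurrence of $X_{D,u_D}$ in $T$.
This occurrence starts at position $p+s$, where $p$ depends on the route but not on the instance, and
\[
s=\sum_{i:\,c_i=0}x_i(u_{i-1})<\Lambda/2
\]
is the \emph{shift} of the route.
The \emph{tests} of the route are the $\Lambda/2$ queries $T[p+j]$ for $j\in[\Lambda/2,\Lambda-1]$.
Test $j$ returns $Z_{j-s}$, paired with $u_D$ in the tagged variant.

\subsection{Dense Sets of Routes Branch Often}

Fix an instance and a set $Q$ of routes.
An \emph{$i$-prefix} is a tuple $(u_0,c_1,\dots,c_i)$ that extends to a route in $Q$; it \emph{ends at} $u_i$.
Let $J_i$ be the set of nodes $v$ such that some $(i-1)$-prefix ending at $v$ extends to an $i$-prefix both by $0$ and by some non-zero digit.
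The next proof adapts the usual norm argument for expander walks~\cite{AKS87,HLW06}.

\begin{lemma}\label{lem:branch}
If $|Q|\ge\eta W9^D$, then $\sum_{i=1}^D|J_i|\ge WD/50$.
\end{lemma}
\begin{proof}
Let $\nu_i(v)$ be $9^{-i}$ times the number of $i$-prefixes ending at $v$, and let $\|\cdot\|$ be the Euclidean norm.
Then $\|\nu_0\|^2\le W$, and $\|\nu_D\|^2\ge\eta^2W$ by the Cauchy--Schwarz inequality.

Fix $i$ and write $\nu=\nu_{i-1}$.
Let $\nu^c\le\nu$ count, with the same normalization, only the $(i-1)$-prefixes that extend by the digit $c$.
Let $\Gamma_0,\dots,\Gamma_8$ be the permutation matrices of $\pi_i,\gamma_1,\dots,\gamma_8$.
Then $\nu_i=\frac19\sum_c\Gamma_c\nu^c$.
For $v\notin J_i$, every prefix ending at $v$ has at most eight extensions, so $\sum_c\nu^c(v)\le8\nu(v)$.
Writing $\nu'$ for the restriction of $\nu$ to the complement of $J_i$, convexity gives
\begin{equation}\label{eq:norm}
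\|\nu_i\|^2\le\frac19\sum_c\|\nu^c\|^2\le\frac19\sum_v\nu(v)\sum_c\nu^c(v)\le\|\nu\|^2-\frac19\|\nu'\|^2.
\end{equation}
In particular, the norm never increases.

We claim that $\|\nu_i\|^2\le0.97\|\nu\|^2$ if $|J_i|\le W/25$.
If $\|\nu'\|^2\ge\|\nu\|^2/2$, this follows from~\eqref{eq:norm}.
Otherwise, the projection of $\nu$ onto the constant vectors has norm
\[
\frac1{\sqrt W}\sum_v\nu(v)\le\sqrt{|J_i|/W}\,\|\nu\|+\|\nu'\|\le\Bigl(\frac15+\frac1{\sqrt2}\Bigr)\|\nu\|\le\sqrt{0.83}\,\|\nu\|.
\]
The matrix $\Gamma=\frac19\sum_c\Gamma_c$ fixes the constants and preserves their orthogonal complement, on which its norm is at most $(1+5\sqrt2)/9<0.9$.
Since $0\le\nu_i\le\Gamma\nu$ coordinatewise,
\[
\|\nu_i\|^2\le(0.81+0.19\cdot0.83)\|\nu\|^2\le0.97\|\nu\|^2.
\]

If at least $D/2$ layers had $|J_i|\le W/25$, we would get $2^{-D/50}=\eta^2\le0.97^{D/2}$.
This is false, as $2^{-1/25}>0.972$.
So more than $D/2$ layers have $|J_i|>W/25$.
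\end{proof}

\subsection{Cell Sampling}

Fix a data structure for the strings of all instances of one variant.
A \emph{sample} is a set of $k$ cell addresses together with contents for these cells.
It \emph{resolves} a test if the query algorithm, run on these contents, reads only sampled cells.
The sample alone determines which tests it resolves and which answers they receive.
A route is \emph{good} if at least an $\eta$ fraction of its tests are resolved, and the sample is \emph{rich} if at least an $\eta$ fraction of all routes are good.
An instance \emph{agrees} with the sample if all resolved tests receive the correct answers for that instance.

\begin{lemma}\label{lem:count}
At most a $\Phi^{-WD/50}$ fraction of the instances agree with a given rich sample.
\end{lemma}
\begin{proof}
Let $Q$ be the set of good routes.
For each route in $Q$, the final node $u_D$ is the same in all agreeing instances: it is part of the answers in the tagged variant, and it is fixed in the binary variant.
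By Lemma~\ref{lem:list}, the shift of the route lies in a set of at most $4/\eta$ values that depends only on the sample.

Fix layers $i+1,\dots,D$, and consider the agreeing instances that have these layers.
By inverting permutations, we determine $u_i,\dots,u_D$ for every route in $Q$.
Take two routes in $Q$ with the same $(i-1)$-prefix, the first with $i$-th digit $0$ and the second with $i$-th digit $c\ne0$.
The node $v$ at which their common prefix ends is $\gamma_c^{-1}$ of the node $u_i$ of the second route, and $\pi_i(v)$ is the node $u_i$ of the first.
Hence $J_i$ and the restriction of $\pi_i$ to $J_i$ are determined.
Now compare the shifts of the two routes.
The layers before $i$ contribute equally to both, the contributions of the layers after $i$ are known, and layer $i$ contributes $x_i(v)$ to the first only.
Using one such pair for each $v\in J_i$, we confine $x_i(v)$ to a set of at most $(4/\eta)^2\le\sqrt R$ values.
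Since $W!/(W-j)!\ge(W!)^{j/W}\ge(W/\mathrm e)^j$, in either variant at most a $\Phi^{-|J_i|}$ fraction of all choices of layer $i$ can be completed to an agreeing instance.

Let $N$ be the number of instances, and assume that some instance agrees.
Generate an agreeing instance by choosing layers $D,D-1,\dots,1$ in turn, each uniformly among the choices that can still be completed.
Each agreeing instance is generated with probability at least $N^{-1}\prod_i\Phi^{|J_i|}$, which is at least $N^{-1}\Phi^{WD/50}$ by Lemma~\ref{lem:branch}.
These probabilities sum to one, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use the tagged variant for the first two classes and the binary variant for the third.
By Lemma~\ref{lem:size}, all the resulting strings belong to the class.
Put
\[
k=\Bigl\lfloor\frac{WD\log\Phi}{200w}\Bigr\rfloor,
\]
and note that $k\le S$ and $WD\log\Phi=\Theta(z\log n)$.
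If $t>k/2$, then $2t\ge k+1=\Omega(z\log n/w)$ and we are done.
So assume $1\le t\le k/2$, in which case $k=\Theta(z\log n/w)$.

For a fixed instance, choose $k$ of the $S$ cells of its memory uniformly at random.
Each test is resolved with probability at least $\prod_{i=0}^{t-1}\frac{k-i}{S-i}\ge(k/2S)^t$.
Suppose that $(k/2S)^t\ge2\eta$.
Then some choice resolves at least a $2\eta$ fraction of all tests.
Routes that are not good account for at most an $\eta$ fraction, so this sample is rich.
Thus every instance agrees with some rich sample.
However, there are at most $S^k2^{kw}\le2^{2kw}\le\Phi^{WD/100}$ samples.
By Lemma~\ref{lem:count}, the rich ones cover at most a $\Phi^{-WD/100}<1$ fraction of the instances, a contradiction.

Therefore $(k/2S)^t<2\eta$, which gives
\[
t>\frac{D/100-1}{\log(2S/k)}=\Omega\left(\frac{\log(n/z)}{\log\frac{2Sw}{z\log n}}\right).\qedhere
\]
\end{proof}

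\section{Conclusion}

We determined the time--space trade-off of random access to LZ-End: with $O(\tau z)$ words, the optimal deterministic query time is $\Theta(1+\log_\tau(n/z))$.
The same lower bound shows that logarithmic time is optimal for LZBE and for grammars in linear space.

Some questions remain.
Our lower bound does not treat queries that may err, grammars of size $n^{o(1)}$, or small alphabets when $z=n^{1-o(1)}$.
Our construction is slower than the $O(z)$-time construction of~\cite{SNYI25} for the special case of LZBE.
Above all, we do not resolve whether general LZ factorizations admit polylogarithmic access in linear space.
Lemmas~\ref{lem:factor} and~\ref{lem:cross} both rely on the end alignment, and converting to LZ-End can increase the number of factors by a factor of $\Omega(\log n)$~\cite{BGJLTZ26}.

\end{document}
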